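\documentclass[12pt]{article}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The special Lagrangian moduli space\\ as a Lagrangian submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Special Lagrangian submanifolds first appeared in 1982, among the calibrated
submanifolds of Harvey and Lawson \cite{HL}. Two later results describe how the
compact ones move. McLean \cite{Mac} showed that the deformations of such a
submanifold $L$, of dimension $n$, form a manifold $M$ of dimension $b_1(L)$
with a natural ${\cal L}^2$ metric $g$. Hitchin \cite{H}, prompted by the work
of Strominger, Yau and Zaslow on mirror symmetry \cite{SYZ}, then constructed a
local embedding
$$F=(u,v):M\rightarrow H^1(L,{\bf R})\times H^{n-1}(L,{\bf R})$$
and proved that it is Lagrangian and induces the metric $g$. How little is
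needed to prove Hitchin's theorem?

The usual proofs begin with the derivative of $F$, and their first task is to
show that it can be integrated. Hitchin chooses families of cycles, forms two
period matrices, and integrates over the fibres. Gross \cite[\S 2]{Gr} does the
same for torus fibrations, and Baraglia \cite[\S 6.1.1]{Bar} works with
cohomology-valued 1-forms. Joyce \cite[\S 9.4]{J1} and Pidaparthy \cite{P}
integrate a flux along a path, which must then be shown not to matter. That $u$
is a chart is usually deduced from the identification of tangent vectors with
harmonic forms, and of these with cohomology classes.

We shall write down $F$ itself. The two forms which vanish on a special
Lagrangian submanifold are {\it exact} on the family of its deformations. Their
primitives are therefore closed on each member of the family, and $u$ and $v$
are the resulting cohomology classes. Cartan's formula and a pointwise
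calculation then give
$$\langle du(Y),dv(Z)\rangle=g(Y,Z)$$
and this is the whole theorem: $F$ is an immersion because $g$ is definite,
Lagrangian because $g$ is symmetric, and isometric by the case $Y=Z$. There is
no integrability condition to check, and we use no cycles, period matrices,
paths or harmonic forms. McLean's theorem serves only to provide $M$ and its
dimension.

The ingredients are classical, and what we offer is the shorter route. Periods
of a primitive of the symplectic form are the action variables of mechanics
\cite[\S 50]{Arn}, and Joyce \cite{J2} uses the equivalent relative classes of
both forms to define invariants of asymptotically conical special Lagrangians in
${\bf C}^n$. The pointwise calculation is a form of McLean's identity relating
the two forms by the Hodge star. The resulting integral formula for $g$ is in
\cite{H}, and Gross \cite{Gr} already uses its symmetry to obtain a potential
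for the metric.

\section{Special Lagrangian submanifolds}

Let $X$ be a Calabi-Yau manifold of complex dimension $n$, with complex
structure $I$, metric $(\ ,\ )$ and K\"ahler form $\omega(A,B)=(IA,B)$. We scale
its covariant constant holomorphic $n$-form $\Omega^c=\Omega_1+i\Omega_2$ to have
modulus one on unitary frames. As in \cite{H}, we put $\Omega=\Omega_1$ and call
an $n$-dimensional submanifold $L$ {\it special Lagrangian} if the closed forms
$\omega$ and $\Omega$ both restrict to zero on it.

In that case $I$ maps the tangent bundle of $L$ isometrically onto the normal
bundle, and an orthonormal frame of $L$ is a unitary frame of $X$. So $\Omega_2$
takes the value $\pm 1$ on such a frame, and we orient $L$ so that $\Omega_2$ is
its volume form.

\begin{prop}\label{point}
Let $V,W$ be vectors of $X$ at a point of a special Lagrangian submanifold $L$,
with normal components $V^\perp,W^\perp$. Then, restricted to $L$,
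$$\iota(V)\omega\wedge\iota(W)\Omega=(V^\perp,W^\perp)\,\Omega_2$$
\end{prop}

\noindent{\it Proof:} Tangential components contribute nothing to the left hand
side, since $\omega$ and $\Omega$ vanish on $L$. So take $V=IA$ and $W=IB$ with
$A,B$ tangent to $L$, and put $a=(A,\,\cdot\,)$. Then $\iota(V)\omega=-a$. Since
$\Omega^c$ has type $(n,0)$ we have $\iota(IB)\Omega^c=i\,\iota(B)\Omega^c$, whose
real part is $\iota(W)\Omega=-\iota(B)\Omega_2$. Finally the $(n+1)$-form
$a\wedge\Omega_2$ is zero on $L$, and contracting it with $B$ gives
$$a\wedge\iota(B)\Omega_2=(A,B)\,\Omega_2=(V,W)\,\Omega_2$$
as required.

\section{Deformations and primitives}

The local moduli space is supplied by the following result.

\begin{theorem}\label{mclean} {\rm \cite{Mac}}
The special Lagrangian submanifolds near a compact special Lagrangian
submanifold $L$ without boundary form a smooth manifold of dimension $m=b_1(L)$.
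That is, they are the images $L_t$ of embeddings $f_t=f(\,\cdot\,,t)$, where
$$f:L\times M\rightarrow X$$
is smooth, $M$ is an open ball about $0$ in ${\bf R}^m$, $f_0$ is the inclusion,
and each non-zero $Y\in T_tM$ gives a variation field $V_Y=df(Y)$ along $L_t$
whose normal component is not identically zero.
\end{theorem}

By continuity each $f_t$ preserves orientation, and we use it to identify $L_t$
with $L$. {\it McLean's metric} is the Riemannian metric on $M$ given by
\begin{equation}
g(Y,Z)=\int_{L_t}(V_Y^\perp,V_Z^\perp)\,\Omega_2
\label{g}
\end{equation}
Since $I$ is an isometry, this is also the ${\cal L}^2$ inner product of the
1-forms $\iota(V_Y)\omega$ and $\iota(V_Z)\omega$ on $L_t$.
\vskip .25cm
Now $f^*\omega$ and $f^*\Omega$ are closed, and they vanish on the deformation
retract $L\times\{0\}$ of $L\times M$. They are therefore exact:
$$f^*\omega=d\alpha,\qquad f^*\Omega=d\beta$$
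They vanish on every other slice $L\times\{t\}$ too, so the restrictions
$\alpha_t,\beta_t$ of $\alpha,\beta$ to that slice are closed. We define
$$u(t)=[\alpha_t]\in H^1(L,{\bf R}),\qquad v(t)=[\beta_t]\in H^{n-1}(L,{\bf R})$$
and $F=(u,v)$.

\begin{prop}\label{der}
The maps $u$ and $v$ are smooth, and for $Y\in T_tM$
\begin{equation}
du(Y)=[\iota(V_Y)\omega|_{L_t}],\qquad dv(Y)=[\iota(V_Y)\Omega|_{L_t}]
\label{duv}
\end{equation}
\end{prop}

\noindent{\it Proof:} By Poincar\'e duality the linear coordinates of $u(t)$ are
integrals of $\alpha_t$ against fixed closed forms on $L$. So $u$ is smooth, and
$du(Y)$ is the class of the derivative $\partial_Y\alpha_t$. Regard $Y$ as a
constant vector field on $L\times M$. Then $\partial_Y\alpha_t$ is the
restriction to $L\times\{t\}$ of the Lie derivative
$${\cal L}_Y\alpha=\iota(Y)f^*\omega+d(\iota(Y)\alpha)$$
and the last term is exact. The same argument applies to $\beta$.
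\vskip .25cm
\noindent{\it Remark:} The maps $u,v$ of \cite[\S 4]{H} are defined, up to
translation, by the equations (\ref{duv}) evaluated on bases of cycles. Thus $F$
is Hitchin's map. The same equations show that another choice of primitives only
translates it.

\section{Symplectic aspects}

The Poincar\'e pairing $\langle a,b\rangle=\int_La\wedge b$ makes $H^1(L,{\bf R})$
and $H^{n-1}(L,{\bf R})$ dual vector spaces. Their product, of dimension $2m$,
therefore has a symplectic form $w$ and an indefinite metric $G$:
$$w((a,b),(a',b'))=\langle a,b'\rangle-\langle a',b\rangle,\qquad
G((a,b),(a,b))=\langle a,b\rangle$$
Since $M$ is a local moduli space, we are free to shrink it about $0$.

\begin{theorem} {\rm \cite{H}}
The map $F$ is a Lagrangian embedding of the local moduli space $M$ in
$H^1(L,{\bf R})\times H^{n-1}(L,{\bf R})$. Each of $u$ and $v$ is a coordinate
chart on $M$, and $F^*G$ is McLean's metric $g$.
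\end{theorem}

\noindent{\it Proof:} For $Y,Z\in T_tM$, Proposition \ref{der}, Proposition
\ref{point} and (\ref{g}) give
\begin{equation}
\langle du(Y),dv(Z)\rangle
=\int_{L_t}\iota(V_Y)\omega\wedge\iota(V_Z)\Omega=g(Y,Z)
\label{key}
\end{equation}
Taking $Y=Z$, we have $F^*G=g$. As $g$ is positive definite, $du$ and $dv$ are
injective, hence isomorphisms of $m$-dimensional spaces. After shrinking $M$, the
inverse function theorem makes $u$ and $v$ charts, and so $F$ is an embedding.
Lastly
$$F^*w(Y,Z)=g(Y,Z)-g(Z,Y)=0$$
and $M$ has half the dimension of the product, so it is Lagrangian.
\vskip .25cm
\noindent{\it Remarks:}

\noindent 1. The Hessian form of the metric follows as in \cite{H}. In dual
linear coordinates, $F^*w=0$ says that $\sum v_i\,du_i$ is closed, and so equal
to $d\phi$ on the ball $M$. The Legendre transform $\psi=\langle u,v\rangle-\phi$
satisfies $d\psi=\sum u_i\,dv_i$. By (\ref{key}), $g$ is the Hessian of $\phi$ in
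the chart $u$ and of $\psi$ in the chart $v$.

\noindent 2. The primitives can be chosen in $X$ itself, since $\omega$ and
$\Omega$ are exact on a tubular neighbourhood of $L$. The two coordinates of a
nearby special Lagrangian submanifold are then found by restricting two fixed
forms to it and taking their classes.

\noindent 3. The derivation of (\ref{key}) applies to any smooth family of
compact special Lagrangian submanifolds parametrized by a ball, and makes no use
of Theorem \ref{mclean}. Whenever the form (\ref{g}) is definite, $F$ is thus an
isotropic isometric immersion. The equality $m=b_1(L)$ is what makes it
Lagrangian.

\end{document}
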